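\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uin}{U^{\rm in}}
\newcommand{\Uout}{U^{\rm out}}

\begin{document}
\title{Critical branching Brownian motion with absorption: \\
the survival probability to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that branching Brownian motion with critical drift and absorption at zero is still alive at a large time $t$. Berestycki, Berestycki, and Schweinsberg (2014) found its order of magnitude, and Maillard and Schweinsberg (2022) found its leading term when the number $\xi$ of offspring has finite variance. We obtain a complete asymptotic expansion, uniformly over all starting positions, for binary branching and more generally whenever $\E[\xi \log_+^p \xi] < \infty$ for all $p$. The correction of order $t^{-1/3}$ is explicit and universal, and it is followed by a term of order $t^{-2/3}\log t$ whose coefficient never vanishes. We also show that the leading-order formula holds if and only if $\E[\xi \log_+^3 \xi] < \infty$.
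\end{abstract}

{\small \noindent {\it MSC 2020}. Primary 60J80; Secondary 60J65, 35K57, 35C20.

\noindent {\it Key words and phrases}. Branching Brownian motion, survival probability, FKPP equation, asymptotic expansion.}

\section{Introduction}

\subsection{Main results}

Start a particle at $x > 0$, and let it move as a Brownian motion with drift $-\sqrt{2}$ until it is absorbed at the origin. At rate $\beta$, the particle is replaced by a random number $\xi$ of children, which then evolve independently by the same rules. We assume throughout that $1 < \E[\xi] < \infty$ and take $\beta = 1/(\E[\xi]-1)$, so that the drift is critical. The classical case is binary branching, where $\xi = 2$ and $\beta = 1$. Write $\P_x$ for the law of the process and $\zeta$ for its extinction time, and put
$$T = T(t) = (3\pi^2 t)^{1/3}.$$

Kesten \cite{kesten} proved that $\log \P_x(\zeta > t) = -T + O((\log t)^2)$ for fixed $x$. For binary branching, Berestycki, Berestycki, and Schweinsberg \cite{bbs} found the order of $\P_x(\zeta > t)$ for all $x < T/\sqrt{2} - 1$. For fixed $x$, this order is $xe^{\sqrt{2}x - T}$. Roberts \cite{roberts} obtained closely related estimates for the consistent maximal displacement. Results for other drifts and for branching random walks can be found in \cite{aj, blms, hh}.

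The sharpest results known to us are those of Maillard and Schweinsberg \cite{ms}. Assuming $\E[\xi^2] < \infty$, they proved that
\begin{equation}\label{MS}
\P_x(\zeta > t) \sim C x e^{\sqrt{2}x} e^{-T}
\end{equation}
for fixed $x$, as had been predicted by Derrida and Simon \cite{ds}. They also identified $C$, and they found the leading term when $x$ grows with $t$. Their proof rests on convergence to a continuous-state branching process and gives no error term. Here we determine the corrections to (\ref{MS}) of every order, and we characterize the offspring distributions for which (\ref{MS}) is true.

Our results involve the critical traveling wave. Let $F(u) = \beta(1 - u - \E[(1-u)^{\xi}])$, and let $u_*$ be the zero of $F$ in $(0,1]$. Let $\phi$ be the increasing solution, unique up to translation, of
\begin{equation}\label{wave}
\phi'' - 2\phi' + F(\phi) = 0, \qquad \phi(-\infty) = 0, \qquad \phi(\infty) = u_*.
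\end{equation}
When $\E[\xi \log_+^3 \xi] < \infty$, there is exactly one translate such that, for some $A > 0$,
\begin{equation}\label{Adef}
\phi(y) = (-Ay + o(1))e^y \qquad \mbox{as } y \to -\infty
\end{equation}
(see Lemma \ref{wavelem}). We always use this translate, and (\ref{Adef}) defines $A$. It is convenient to rescale space by setting
$$u(t,x) = \P_{x/\sqrt{2}}(\zeta > t).$$

\begin{Theo}\label{expansion}
Suppose $\E[\xi \log_+^p \xi] < \infty$ for all $p$. Then for each fixed $x > 0$, as $t \to \infty$,
\begin{equation}\label{fixedx}
\log \frac{\P_x(\zeta > t)}{\sqrt{2} A x e^{\sqrt{2}x}} = -T - \frac34 + \Big(\frac{\pi^2}{3} - \frac{5}{16}\Big)\frac1T + \frac{D \log T + D_0 - \pi^2x^2/3}{T^2} + O\Big(\frac{\log T}{T^3}\Big),
\end{equation}
where $D_0$ depends only on the offspring distribution, and
\begin{equation}\label{Ddef}
D = 2\pi^2 J - \frac{\pi^2}{8} + \frac{5}{16} > 0, \qquad J = \int_{\R} \Big( \frac{e^{-2y}\phi'(y)^2}{A^2} - (y+1)^2 {\bf 1}_{\{y < -1\}} \Big) \, dy.
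\end{equation}
Moreover, there are a function $L = L(t)$, polynomials $p_n$ of degree at most $(n+1)/3$, smooth functions $\phi_0 = \phi, \phi_1, \dots$, and entire functions $W_0(X) = (A/\pi)\sin(\pi X), W_1, \dots$ vanishing at $0$ and $1$, such that for every $N \geq 0$,
\begin{equation}\label{Lexp}
L(t) = T + \frac34 + \sum_{n=1}^N \frac{p_n(\log T)}{T^n} + o(T^{-N})
\end{equation}
and, uniformly in $x$,
\begin{align}
u(t,x) &= \big(1 + O(L^{-N-1})\big) \, L e^{x-L} \sum_{j=0}^N L^{-j} W_j(x/L) && \mbox{if } 0 < x \leq L - \sqrt{L}, \label{outerthm} \\
u(t,x) &= \big(1 + O(L^{-(N+1)/2})\big) \sum_{n=0}^N L^{-n} \phi_n(x - L) && \mbox{if } x \geq L - \sqrt{L}. \label{innerthm}
\end{align}
\end{Theo}

Thus the survival probability is determined, for all starting positions at once, up to a relative error smaller than any given power of $1/t$. The terms are computed from $\phi$ by a recursion given in Section \ref{formalsec}, apart from one number, a shift of the time variable, which first appears in $D_0$. The coefficient of $1/T$ in (\ref{fixedx}) is the same for all offspring distributions. Since $D > 0$, there is never an expansion in powers of $t^{-1/3}$ alone. This resembles the FKPP front on the whole line, whose position has corrections of orders $t^{-1/2}$ and $t^{-1}\log t$. Those were predicted in \cite{evs, bbd} and established in \cite{nrr, graham}.

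The proof of Theorem \ref{expansion} starts from the leading term, which we obtain under the optimal moment condition. For $L \geq 1$, let
$$\Pi(L,x) = \phi(x-L) \, \frac{L \sin(\pi x/L)}{\pi(L-x)} \quad \mbox{if } 0 \leq x < L, \qquad \Pi(L,x) = \phi(x-L) \quad \mbox{if } x \geq L.$$

\begin{Theo}\label{leading}
If $\E[\xi \log_+^3 \xi] < \infty$, then
\begin{equation}\label{unif}
\lim_{t \to \infty} \, \sup_{x > 0} \bigg| \frac{u(t,x)}{\Pi(T + 3/4, x)} - 1 \bigg| = 0,
\end{equation}
and in particular $e^T \P_x(\zeta > t) \to \sqrt{2} A e^{-3/4} x e^{\sqrt{2}x}$ for each $x > 0$. If $\E[\xi \log_+^3 \xi] = \infty$, then $e^T \P_x(\zeta > t) \to 0$ for each $x > 0$.
\end{Theo}

So without a third logarithmic moment, even the lower bound of \cite{bbs} fails. For finite variance, (\ref{unif}) is essentially contained in \cite{ms}, where the constant $3/4$ also appears. What is new in Theorem \ref{leading} is the necessary and sufficient condition. The same condition governs the second term in the truncated mean of the limit of the derivative martingale; see Maillard and Pain \cite{mp} and, for its necessity in branching random walk, Buraczewski, Iksanov, and Mallein \cite{bim}. We do not determine the order of the survival probability when the condition fails, and we have no formula for $D_0$.

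Our proofs are analytic and do not use the results of \cite{bbs} or \cite{ms}. Derrida and Simon \cite{ds} proposed that $u(t,\cdot)$ consists of a traveling wave near a slowly moving point $L$, joined to $e^x$ times a sine arch on $[0,L]$. We perturb this shape into a subsolution and a supersolution whose positions differ by an arbitrarily small constant, which gives Theorem \ref{leading}. We then build approximate solutions of every order by matched asymptotic expansions, a method used for the whole line in \cite{nrr, graham}. Finally, the solution decays at rate about $\pi^2/L^2$, while perturbations other than a time shift decay at least twice as fast. This forces $u$ to follow the approximate solutions.

\subsection{Organization of the paper}

Section \ref{pdesec} contains basic facts about the equation satisfied by $u$, together with the subsolution and supersolution. The approximate solutions are constructed in Section \ref{approxsec}, and the two theorems are proved in Section \ref{proofsec}. The letters $c$ and $C$ stand for positive constants that may vary between occurrences. They may depend on the offspring distribution and on the order of the expansion, but not on $t$, $L$, or $x$. We write $f \asymp g$ when $cg \leq f \leq Cg$.

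\section{The FKPP equation on a half-line}\label{pdesec}

\subsection{The nonlinear term}

Write $F(u) = u(1 - q(u))$. Summation by parts gives
$$q(u) = \beta \sum_{n \geq 1} \P(\xi > n)\big(1 - (1-u)^n\big), \qquad 0 \leq u \leq 1.$$
So $q$ is continuous and concave on $[0,1]$, with $q(0) = 0$, $q(u_*) = 1$, and $q' > 0$. We extend $q$ to a smooth function on $(0,\infty)$ with $q' > 0$. This extends $F$ to a $C^1$ function on $[0,\infty)$ with $F'(0) = 1$. Define
$$\cN U = U_t - U_{xx} + 2U_x - F(U).$$
By McKean's argument \cite{mckean} of conditioning on the first branching event, $u$ is the bounded solution of
$$\cN u = 0 \quad \mbox{for } t, x > 0, \qquad u(t,0) = 0, \qquad u(0,x) = 1.$$
We use two standard facts about such equations. First, $u_t$, $u_x$, and $u_{xx}$ are bounded for $t \geq 1$. Second, the comparison principle holds: if $U_1$ and $U_2$ are bounded and nonnegative, $\cN U_1 \leq 0 \leq \cN U_2$ in a domain, and $U_1 \leq U_2$ on its parabolic boundary, then $U_1 \leq U_2$ throughout. Note also that $w = e^{-x}u$ satisfies
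\begin{equation}\label{weq}
w_t = w_{xx} - q(u)w.
\end{equation}

\begin{Lemma}\label{qlem}
\begin{enumerate}
\item For each $j \geq 0$, we have $u^j|q^{(j)}(u)| \leq C_j q(u)$ for $0 < u \leq 2$.
\item For $p \geq 0$, we have $\int_0^{\infty} r^p q(e^{-r}) \, dr < \infty$ if and only if $\E[\xi \log_+^{p+1}\xi] < \infty$.
\item We have $-1 \leq F' \leq 1$ on $[0,u_*]$, and $F'(u_*) < 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $1 - (1-u)^n \asymp \min\{1, nu\}$ on $[0,1]$. For $j \geq 1$ and $u \leq 1/2$,
$$u^j|\partial_u^j(1-u)^n| \leq (2nu)^je^{-nu} \leq C_j\min\{1,nu\},$$
which gives the first claim. The second holds because $\int_0^{\infty} r^p \min\{1, ne^{-r}\} \, dr \asymp (1 + \log n)^{p+1}$. For the third, $F'(u_*) = -u_*q'(u_*) < 0$. Also, $F'$ is decreasing and convex on $[0,1]$, so $0 = \int_0^{u_*}F' \leq u_*(1 + F'(u_*))/2$.
\end{proof}

\subsection{The traveling wave}

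Because $F$ is $C^1$, vanishes at $0$ and $u_*$, and satisfies $0 < F(u) \leq F'(0)u = u$ in between, (\ref{wave}) has a solution with $\phi' > 0$, which is unique up to translation \cite{kpp, aw}. Put
$$\Psi(r) = e^r\phi(-r), \qquad \bar q(r) = q(\phi(-r)), \qquad \mbox{so that} \qquad \Psi'' = \bar q \, \Psi.$$
The function $\Psi$ is strictly convex and $0 < \Psi(r) \leq e^r$. Hence $\Psi' > 0$, that is, $\phi' < \phi$. The ratio $z = \Psi'/\Psi > 0$ solves $z' = \bar q - z^2$, and $\bar q$ decreases to zero, so $z(r) \to 0$ as $r \to \infty$. Therefore $\bar q(r) \leq q(e^{-r/2})$ for large $r$. By Lemma \ref{qlem} and monotonicity,
\begin{equation}\label{qbar}
\E[\xi\log_+^{p+1}\xi] < \infty \quad \Longrightarrow \quad \int_0^{\infty} r^p \bar q(r) \, dr < \infty \quad \mbox{and} \quad \bar q(r) = o(r^{-p-1}).
\end{equation}

\begin{Lemma}\label{wavelem}
Suppose $\E[\xi\log_+^3\xi] < \infty$. Exactly one translate of $\phi$ satisfies (\ref{Adef}) for some $A > 0$. For this translate, $\Psi' \leq A$, $\Psi(r) \asymp 1 + r$ for $r \geq 0$, and $r\Psi'(r) - \Psi(r) \to 0$ as $r \to \infty$. Furthermore,
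\begin{equation}\label{Abound}
A\int_1^{\infty} r^2 q(Ae^{-r}) \, dr \leq 1.
\end{equation}
\end{Lemma}

\begin{proof}
For $r \geq 0$, convexity gives $\Psi(r) \leq \Psi(0) + r\Psi'(r) \leq C(1+r)\Psi'(r)$. By (\ref{qbar}) and Gronwall's inequality, $\Psi'$ increases to a finite limit $A > 0$, so $\Psi(r) \asymp 1+r$. Then $(r\Psi' - \Psi)' = r\bar q\Psi$ is integrable, so $r\Psi' - \Psi$ has a limit $-B$. Also $r(A - \Psi'(r)) \leq \int_r^{\infty}s\bar q(s)\Psi(s) \, ds \to 0$. Thus $\Psi(r) = Ar + B + o(1)$. Replacing $\phi$ by $\phi(\cdot + b)$ replaces $B$ by $e^b(B - Ab)$, so exactly one translate has $B = 0$.

For this translate, $\Psi(r) \geq Ar$, and $r\Psi' - \Psi$ vanishes at $\pm\infty$. Consequently
$$\int_0^{\infty} r\bar q(r)\Psi(r) \, dr = \int_{-\infty}^0 |r|\bar q(r)\Psi(r) \, dr \leq \int_{-\infty}^0|r|e^r \, dr = 1.$$
Since $\bar q(r) \geq q(Ae^{-r})$ for $r \geq 1$, we get (\ref{Abound}).
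\end{proof}

\subsection{A subsolution and a supersolution}

From now on, $r$ denotes $L - x$. For $0 < x < L$, let $k = (\pi/L)\cot(\pi x/L)$. Examining the cotangent near $0$ and $\pi$, and noting that $(L-2x)k \geq 0$, we find
\begin{equation}\label{cot}
|k| \leq \frac{CL}{xr}, \qquad \Big|k + \frac1r\Big| \leq \frac{Cr}{Lx}, \qquad 1 + (L-2x)k \geq \frac{c_0L^2}{xr}
\end{equation}
for some $c_0 > 0$. For $x < L$, we have $\partial_L\log\Pi = -(\phi'/\phi)(-r) - (x/L)(k + 1/r)$. Thus
\begin{equation}\label{Lip}
|\partial_L \log \Pi(L,x)| \leq C \qquad \mbox{for all } L \geq 1, \ x > 0.
\end{equation}
Fix a smooth function $\theta: \R \to [0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

\begin{Prop}\label{barrier}
Suppose $\E[\xi\log_+^3\xi] < \infty$, and let $0 < \delta < 1$. There are $t_1 > 0$ and bounded smooth functions $B_1, B_{-1} \geq 0$ on $[t_1,\infty) \times [0,\infty)$, vanishing at $x = 0$, such that for $\sigma = \pm 1$,
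$$\sigma \, \cN B_{\sigma} \geq 0, \qquad \lim_{t \to \infty} \, \sup_{x>0}\bigg|\frac{B_{\sigma}(t,x)}{\Pi(T + 3/4 - \sigma\delta, x)} - 1\bigg| = 0.$$
In addition, $B_{-1} \leq 1$, $\inf_{x>0} B_1(t_1,x)/\min\{x,1\} > 0$, and $\lim_{x \to \infty}B_1(t_1,x) > u_*$.
\end{Prop}

\begin{proof}
Let $L = T + 3/4 - \sigma\delta$. Since $T' = \pi^2/T^2$,
\begin{equation}\label{Lprime}
L' = \frac{\pi^2}{L^2} + \Big(\frac32 - 2\sigma\delta\Big)\frac{\pi^2}{L^3} + O(L^{-4}).
\end{equation}
Define
$$g = \frac{\pi^2(L^2 - x^2)}{4L^3} - \sigma\delta\frac{xr}{L^3}, \qquad H = 1 + \theta(r)\Big(\frac{L\sin(\pi x/L)}{\pi r}e^g - 1\Big), \qquad B = \phi(-r)H.$$
The first term of $g$ gives the usual Gaussian factor for a strip with a moving edge, as in \cite{hr, bbs}. The second term is there to dominate the errors near the two edges. We will take $B_{\sigma} = e^{\sigma K/L^2}B$ for a large constant $K$. Correcting the height of a wave to absorb errors near the front is in the spirit of \cite{fm}.

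Suppose first that $2 < r < L$. Then $B = e^x\chi(r)S$, where $\chi(r) = \Psi(r)/r$ and $S = e^{-L}(L/\pi)\sin(\pi x/L)e^g$. We have
$$g_x = -\frac{\pi^2x}{2L^3} - \sigma\delta\frac{L-2x}{L^3}, \qquad g_{xx} = -\frac{\pi^2}{2L^3} + \frac{2\sigma\delta}{L^3}, \qquad |g_t| + g_x^2 = O(L^{-4}).$$
Using (\ref{Lprime}) and the first bound in (\ref{cot}), we get
\begin{align}\label{heat}
\frac{S_t - S_{xx}}{S} &= -L' + \frac{L'}{L} - \frac{L'xk}{L} + g_t + \frac{\pi^2}{L^2} - 2kg_x - g_{xx} - g_x^2 \nonumber \\
&= \frac{2\sigma\delta}{L^3}\big(\pi^2 - 1 + (L-2x)k\big) + O\Big(\frac{1}{L^2xr}\Big).
\end{align}
Because $\chi'' + 2\chi'/r = \bar q\chi$,
\begin{equation}\label{NB}
\frac{\cN B}{B} = \frac{S_t - S_{xx}}{S} + \frac{\chi'}{\chi}\Big(L' + 2g_x + 2k + \frac2r\Big) + \big(q(B) - \bar q(r)\big).
\end{equation}
Lemma \ref{wavelem} gives $\chi'/\chi = o(r^{-2})$ as $r \to \infty$, and the factor multiplying $\chi'/\chi$ is $O(r/(Lx))$ by (\ref{cot}). Also $|H-1| \leq Cr^2/L^2$. Hence, for large $r$, we have $B \leq 1$, and the concavity of $q$ and (\ref{qbar}) give
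$$|q(B) - \bar q(r)| \leq |H-1| \, \bar q(r) \leq \frac{o(1)}{L^2r}.$$
So the last two terms of (\ref{NB}) are bounded in absolute value by $\gamma(r)/(Lxr)$, where $\gamma$ does not depend on $L$ and $\gamma(r) \to 0$ as $r \to \infty$. By (\ref{heat}) and the last bound in (\ref{cot}), there is $R = R(\delta) > 2$ such that for large $t$,
\begin{equation}\label{bulk}
B \leq 1 \quad \mbox{and} \quad \sigma\frac{\cN B}{B} \geq \frac{c_0\delta}{Lxr} \geq \frac{c_0\delta}{L^3} \qquad \mbox{when } R \leq r < L.
\end{equation}

Now suppose $r \leq R$. Here $H-1$, $H_x$, $H_{xx}$, and $H_t$ are $O(L^{-2})$, and $\cN[\phi(x-L)] = -L'\phi'(x-L)$. So $|\cN B|/B \leq C_RL^{-2}$, and $B$ stays in a compact subset of $(0,\infty)$. For all $x > 0$,
$$\sigma\frac{\cN B_{\sigma}}{B_{\sigma}} = \sigma\frac{\cN B}{B} - \frac{2KL'}{L^3} + \big|q(e^{\sigma K/L^2}B) - q(B)\big|.$$
The middle term is $O(KL^{-5})$. When $r \leq R$ and $t$ is large, the last term is at least $c_RK/L^2$. Choosing first $K$ and then $t_1$ large, and using (\ref{bulk}) when $r \geq R$, we obtain $\sigma\cN B_{\sigma} \geq 0$ and $B_{-1} \leq 1$ everywhere. The other claims follow from the definition of $B_{\sigma}$, because $g = O(1/L)$ on $[0,L]$.
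\end{proof}

\section{Approximate solutions of arbitrary order}\label{approxsec}

In this section we assume that $\E[\xi\log_+^p\xi] < \infty$ for all $p$. We write
$$\eps = 1/L, \qquad y = x - L = -r, \qquad X = x/L, \qquad \rho = 1 + \max\{r,0\}.$$

\subsection{The linearized equation}

Call a smooth function of $y$ {\it negligible} if it and all of its derivatives are $O(|y|^{-p})$ as $y \to -\infty$, for every $p$. Let $\cA$ be the space of smooth bounded functions $h$ on $\R$, with bounded derivatives of all orders, such that $e^{-y}h - P$ is negligible for some polynomial $P$. We call $P$ the {\it tail} of $h$. If $h \in \cA$ has tail $P$, then $h' \in \cA$ has tail $P + P'$.

From $0 < \phi' < \phi$, equation (\ref{wave}), and part 1 of Lemma \ref{qlem}, induction gives $|\phi^{(i)}| \leq C_i\phi$ for all $i$. By the chain rule, every derivative of $\phi^jq^{(j)}(\phi)$ is then $O(q(\phi))$, so this function is negligible by (\ref{qbar}). Since $(e^{-y}\phi)'' = q(\phi)e^{-y}\phi$, it follows that $\phi \in \cA$, with tail $-Ay$. It also follows that $1 - F'(\phi)$ is negligible, as is $\phi^{j-1}F^{(j)}(\phi)$ for $j \geq 2$. If $h \in \cA$, all derivatives of $h/\phi$ grow at most polynomially. Therefore, for $j \geq 2$ and $h_1, \dots, h_j \in \cA$,
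\begin{equation}\label{zerotail}
(1 - F'(\phi))h_1 \quad \mbox{and} \quad F^{(j)}(\phi)h_1 \cdots h_j \quad \mbox{belong to $\cA$ and have tail } 0.
\end{equation}

\begin{Lemma}\label{solve}
For each $G \in \cA$, the equation $h'' - 2h' + F'(\phi)h = G$ has a unique solution $h \in \cA$ whose tail vanishes at $0$.
\end{Lemma}

\begin{proof}
Choose $y_0$ so that $F'(\phi) \leq -c$ on $[y_0,\infty)$. By the maximum principle, the solutions on $[y_0,n]$ with zero boundary values are bounded by $\sup|G|/c$. A subsequential limit, extended to $\R$, is a solution $h$ that is bounded on $[y_0,\infty)$. The equation shows that its derivatives are bounded there too.

The function $z = e^{-y}h$ solves $z'' = (1 - F'(\phi))z + e^{-y}G$. Integrating twice, we find that for large enough $d$, the function $m(y) = |z(y)|/(1+|y|)^d$ satisfies
$$m(y) \leq C + \int_y^0 \big(1 - F'(\phi(s))\big)(1+|s|)^d \, m(s) \, ds, \qquad y \leq 0.$$
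So $m$ is bounded on $(-\infty,0]$ by Gronwall's inequality. Thus $z$ and, by the equation, all of its derivatives grow at most polynomially at $-\infty$. Hence $z''$ differs from the tail of $G$ by a negligible function, and $h \in \cA$.

The homogeneous equation has the solution $\phi'$, whose tail is $-A(y+1)$. Adding a multiple of $\phi'$ therefore makes the tail of $h$ vanish at $0$. Any homogeneous solution in $\cA$ is a multiple of $\phi'$, because its Wronskian with $\phi'$ is a bounded multiple of $e^{2y}$. This gives uniqueness.
\end{proof}

\subsection{Matching two formal series}\label{formalsec}

We look for solutions of $\cN U = 0$ in which $L'$ is a formal power series $\hat V = \sum_{n \geq 2}v_n\eps^n$. For the moment the $v_n$ are arbitrary.

Near the front, we substitute $U = \Phi(\eps,y) = \sum_{n \geq 0}\eps^n\phi_n(y)$, with $\phi_0 = \phi$. This gives
\begin{equation}\label{inner}
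\Phi'' - 2\Phi' + F(\Phi) + \hat V(\Phi' + \eps^2\partial_{\eps}\Phi) = 0,
\end{equation}
where $F(\Phi)$ is expanded about $\phi$. For $n \geq 1$, the coefficient of $\eps^n$ is an equation $\phi_n'' - 2\phi_n' + F'(\phi)\phi_n = G_n$, where $G_n$ is built from $\phi_0, \dots, \phi_{n-1}$ and $v_2, \dots, v_n$. By (\ref{zerotail}), Lemma \ref{solve}, and induction, there are unique solutions $\phi_n \in \cA$ whose tails $P_n$ satisfy $P_n(0) = 0$. Note that $P_0 = -Ay$ and $\phi_1 = 0$. Taking tails in (\ref{inner}) and using (\ref{zerotail}), we see that $P = \sum_n\eps^nP_n$ satisfies
\begin{equation}\label{taileq}
P'' + \hat V(P + P' + \eps^2\partial_{\eps}P) = 0.
\end{equation}
By induction, $P_n$ has degree at most $n+1$. Since $\phi(y) \asymp \rho e^y$ for $y \leq 0$, we obtain
\begin{equation}\label{phin}
|\phi_n^{(i)}(y)| \leq C_{n,i} \, \rho^n\phi(y) \qquad \mbox{for all } y \in \R.
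\end{equation}

Between the origin and the front, we substitute $U = Le^{x-L}W(\eps,X)$, where $W = \sum_{j \geq 0}\eps^jW_j(X)$, and replace $F(U)$ by $U$. This gives
\begin{equation}\label{outer}
W'' + \eps^{-2}\hat V\big(W + \eps(XW' - W + \eps\partial_{\eps}W)\big) = 0.
\end{equation}
Define entire functions $W_j$ recursively by (\ref{outer}) and the conditions
\begin{equation}\label{cauchy}
W_j(1) = 0, \qquad W_j'(1) = P_j'(0).
\end{equation}
Because $\deg P_n \leq n+1$, the expression $\eps P(\eps,(X-1)/\eps)$ is a formal power series in $\eps$ and $X-1$. By (\ref{taileq}), it satisfies (\ref{outer}) and (\ref{cauchy}), which determine all its coefficients. So it is the Taylor series of $W$ at $X = 1$. In other words,
\begin{equation}\label{match}
\mbox{the coefficient of $y^i$ in $P_n$ is } W_{n+1-i}^{(i)}(1)/i! \qquad \mbox{for } 1 \leq i \leq n+1.
\end{equation}

We now choose the $v_n$ so that $W_j(0) = 0$ for all $j$. Take $v_2 = \pi^2$, so that $W_0 = (A/\pi)\sin(\pi X)$. Let $j \geq 1$, and suppose $v_2, \dots, v_{j+1}$ have been chosen. They determine $W_0, \dots, W_{j-1}$ and $P_j$, and (\ref{outer}) reads $W_j'' + \pi^2W_j = -v_{j+2}W_0 + f_j$, where $f_j$ is already known. Multiplying by $\sin(\pi X)$ and integrating gives
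$$\pi W_j(0) = -\frac{Av_{j+2}}{2\pi} + \int_0^1f_j(X)\sin(\pi X) \, dX.$$
Exactly one value of $v_{j+2}$ makes this zero. This completes the definition of $v_n$, $\phi_n$, and $W_j$.

\subsection{Computing the first coefficients}

\begin{Lemma}\label{coeff}
We have $W_1 = (\pi^2/4)(1 - X^2)W_0$ and
\begin{equation}\label{Vexp}
\frac{\pi^2\eps^2}{\hat V} = 1 - \frac32\eps + \frac{\pi^2+3}{12}\eps^2 + D\eps^3 + \cdots,
\end{equation}
where $D$ is given by (\ref{Ddef}). Moreover, $D > 0$.
\end{Lemma}

\begin{proof}
Define $\kappa$ by $P_2'(0) = -A\kappa$. The terms of orders $\eps$ and $\eps^2$ in (\ref{outer}) are
\begin{align*}
W_1'' + \pi^2W_1 + v_3W_0 + \pi^2(XW_0' - W_0) &= 0, \\
W_2'' + \pi^2W_2 + v_4W_0 + v_3(W_1 + XW_0' - W_0) + \pi^2XW_1' &= 0.
\end{align*}
Both $W_1$ and $W_2$ vanish at $0$ and $1$, with $W_1'(1) = 0$ and $W_2'(1) = -A\kappa$. Substitution shows that the solution is $v_3 = 3\pi^2/2$, $v_4 = 2\pi^2 - \pi^4/12$, the stated $W_1$, and
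$$\frac{\pi}{A}W_2 = \Big(\frac{\pi^4}{32}(1-X^2)^2 - \frac{\pi^2}{4}X^2 + \frac{5\pi^2}{12} + \kappa\Big)\sin(\pi X) + \frac{\pi^3}{12}(X - X^3)\cos(\pi X).$$
Let $I_n = 2\int_0^1X^n\sin^2(\pi X) \, dX$. Then $I_0 = 1$, $I_2 = \frac13 - \frac{1}{2\pi^2}$, and $I_4 = \frac15 - \frac{1}{\pi^2} + \frac{3}{2\pi^4}$. Also $2\pi\int_0^1X^n\sin(\pi X)\cos(\pi X) \, dX = -nI_{n-1}/2$. These formulas give
\begin{align*}
a &:= \frac{2\pi}{A}\int_0^1W\sin(\pi X) \, dX = 1 + \Big(\frac{\pi^2}{6} + \frac18\Big)\eps + \Big(\frac{\pi^4}{60} + \frac{\pi^2}{3} + \frac{7}{64} + \kappa\Big)\eps^2 + \cdots, \\
b &:= \frac{2\pi^2}{A}\int_0^1WX\cos(\pi X) \, dX = -\frac12 - \frac{3}{16}\eps + \Big(\frac{\pi^4}{90} - \frac{3\pi^2}{32} - \frac{23}{128} - \frac{\kappa}{2}\Big)\eps^2 + \cdots.
\end{align*}
Multiplying (\ref{outer}) by $\sin(\pi X)$ and integrating by parts, we get
\begin{equation}\label{Vkappa}
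\frac{\pi^2\eps^2}{\hat V} = 1 - 2\eps - \eps\frac ba + \eps^2\frac{\partial_{\eps}a}{a} = 1 - \frac32\eps + \frac{\pi^2+3}{12}\eps^2 + \Big(\frac{13\pi^2}{24} + \frac{5}{16} + 2\kappa\Big)\eps^3 + \cdots.
\end{equation}

To find $\kappa$, let $\psi = e^{-y}\phi'/A$ and $z = e^{-y}\phi_2/A$. Since $G_2 = -\pi^2\phi'$,
$$\psi'' = (1 - F'(\phi))\psi, \qquad z'' = (1 - F'(\phi))z - \pi^2\psi.$$
Hence $(\psi z' - \psi'z)(y) = \pi^2\int_y^{\infty}\psi^2$. Up to negligible functions, $\psi = -(y+1)$ and $z = \pi^2(y^3/6 + y^2/2) - \kappa y$, so $\psi z' - \psi'z = \kappa + \pi^2/3 - \pi^2(y+1)^3/3$. Letting $y \to -\infty$ gives $\kappa = \pi^2(J - 1/3)$. Now (\ref{Vexp}) follows from (\ref{Vkappa}).

It remains to show that $D > 0$. By part 3 of Lemma \ref{qlem}, $0 \leq \psi'' \leq 2\psi$. So $\psi$ is convex, decreases to zero, and lies above its asymptote $-(y+1)$. Also $\psi'(y)^2 = -2\int_y^{\infty}\psi'\psi'' \leq 2\psi(y)^2$. With $y_1 = -1 - 1/\sqrt{2}$, it follows that $\psi(y) \geq 2^{-1/2}e^{-\sqrt{2}(y-y_1)}$ for $y \geq y_1$. Therefore
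$$J \geq \frac{1}{4\sqrt{2}} - \frac{1}{6\sqrt{2}} = \frac{1}{12\sqrt{2}}, \qquad D \geq \frac{\pi^2}{6\sqrt{2}} - \frac{\pi^2}{8} + \frac{5}{16} > 0.24,$$
as required.
\end{proof}

By Borel's lemma, there is a smooth positive function $V$ on $[1,\infty)$ with the asymptotic expansion $V(L) \sim \sum_nv_nL^{-n}$. Fix such a function, and define $\ell$ by
$$\ell'(t) = V(\ell(t)), \qquad \ell(0) = 1.$$

\begin{Lemma}\label{elllem}
For each $t_0 \in \R$, the function $L(t) = \ell(t+t_0)$ has an expansion (\ref{Lexp}) with $\deg p_n \leq (n+1)/3$. Here $p_1 = 5/16 - \pi^2/12$, and $p_2(s) + Ds$ is constant.
\end{Lemma}

\begin{proof}
Integrating $dt/dL = 1/V(L)$ and using (\ref{Vexp}), we obtain constants $b_n$ such that for all $N$,
$$T^3 = \Big(L - \frac34\Big)^3 + \Big(\frac{\pi^2}{4} - \frac{15}{16}\Big)L + 3D\log L + \sum_{n=0}^Nb_nL^{-n} + O(L^{-N-1}).$$
Divide by $T^3$ and write $\log L = \log T + \log(L/T)$. By the implicit function theorem, $L/T$ agrees up to $O(T^{-N-4})$ with an analytic function of $1/T$ and $T^{-3}\log T$ near $(0,0)$. This gives (\ref{Lexp}) and the bound on the degrees. Comparing the terms of orders $T$ and $\log T$ in the display gives $p_1$ and $p_2$.
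\end{proof}

\subsection{Bounding the error}

Fix $N \geq 1$, and let $M = (N+1)/2$. With $\vartheta = \theta(r/\sqrt{L})$, define
$$\Uin = \sum_{n=0}^N\eps^n\phi_n(y), \qquad \Uout = Le^{y}\sum_{j=0}^N\eps^jW_j(X), \qquad U(L,x) = (1-\vartheta)\Uin + \vartheta\Uout.$$
When $\cN$ is applied to a function of $L$ and $x$, we read $\partial_t$ as $V(L)\partial_L$.

\begin{Prop}\label{approx}
As $L \to \infty$, uniformly in $x > 0$,
\begin{equation}\label{three}
U = (1 + O(1/L)) \, \Pi(L,x), \qquad \partial_L\log U = -1 + O(1/\rho), \qquad |\cN U| \leq CL^{-M}U.
\end{equation}
Also, $\Uout/\Uin = 1 + O(L^{-M})$ when $\sqrt{L} \leq r \leq 2\sqrt{L}$.
\end{Prop}

\begin{proof}
We first check (\ref{three}) for $\Uin$ when $r \leq 2\sqrt{L}$, so that $\rho\eps \leq 3L^{-1/2}$. By (\ref{phin}) and $\phi_1 = 0$, we have $\Uin = \phi + O(\phi/L)$ and $\partial_L\Uin = -\phi' + O(\phi/L)$. Here $\Pi = \phi + O(\phi/L)$, and $(\phi'/\phi)(y) = 1 - (\Psi'/\Psi)(r) = 1 + O(1/\rho)$. This gives the first two estimates. For the third, expand $F(\Uin)$ about $\phi$, and $V$ in powers of $\eps$, both to order $N$. By (\ref{inner}), the terms of $\cN\Uin$ of order at most $N$ in $\eps$ cancel. By (\ref{phin}) and the boundedness of $u^{j-1}F^{(j)}(u)$ on $(0,2]$, each remaining term, including the two remainders, is $O((\rho\eps)^{N+1}\phi) = O(L^{-M}\phi)$.

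Next we check (\ref{three}) for $\Uout$ when $\sqrt{L} \leq r < L$. Each $W_j$ vanishes at $0$ and $1$, so $|W_j| \leq CW_0 \asymp X(1-X)$ on $[0,1]$. Thus $\Uout = (1 + O(\eps))Le^yW_0(X) \asymp rXe^y$. The first estimate follows because $\Psi(r) - Ar = O(L^{-p})$ for all $p$. Differentiating gives $\partial_L\log\Uout = -1 + O(\eps/(1-X))$, which is the second. Finally, $\cN\Uout - \Uout q(\Uout)$ equals $-\eps e^y$ times the left-hand side of (\ref{outer}), with $W$ truncated and $\hat V$ replaced by $V$. After cancellation, that left-hand side is a linear combination of the functions $W_j$ and $XW_j'$ with coefficients $O(\eps^{N+1})$, so it is $O(\eps^{N+1}X)$. Also $q(\Uout) \leq q(e^{-\sqrt{L}/2}) = O(L^{-p})$ for all $p$, by part 2 of Lemma \ref{qlem}. This gives the third estimate.

Now let $\sqrt{L} \leq r \leq 2\sqrt{L}$. In $e^{-y}\Uout = \sum_{j \leq N}\eps^{j-1}W_j(1+\eps y)$, replace each $W_j$ by its Taylor polynomial of degree $N+1-j$ at $1$. By (\ref{match}), the result is $\sum_{n \leq N}\eps^nP_n(y)$. The error and its $y$-derivative are $O(\eps^{N+1}r^{N+2})$. Since each $e^{-y}\phi_n - P_n$ is negligible, we get
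$$|\Uout - \Uin| + |\partial_x(\Uout - \Uin)| \leq CL^{-M}\phi(y).$$
The derivatives of $\vartheta$ are $O(L^{-1/2})$, and $F$ is Lipschitz on $[0,2]$. Therefore both $\cN U - (1-\vartheta)\cN\Uin - \vartheta\cN\Uout$ and $\partial_LU - (1-\vartheta)\partial_L\Uin - \vartheta\partial_L\Uout$ are $O(L^{-M}\phi)$. So (\ref{three}) holds for $U$ in this region as well.
\end{proof}

\section{Proofs of main results}\label{proofsec}

We begin with Theorem \ref{leading}, which is needed for Theorem \ref{expansion}.

\begin{proof}[Proof of Theorem \ref{leading}]
Suppose $\E[\xi\log_+^3\xi] < \infty$. Fix $\delta \in (0,1)$, and take $B_{\pm1}$ and $t_1$ from Proposition \ref{barrier}. Since $B_{-1}(t_1,\cdot) \leq 1 = u(0,\cdot)$, comparison gives $u(t,x) \geq B_{-1}(t+t_1,x)$ for all $t \geq 0$.

For the upper bound, comparison with the solution of $\bar u' = F(\bar u)$, $\bar u(0) = 1$, shows that $\limsup_{t \to \infty}\sup_xu(t,x) \leq u_*$. Comparing (\ref{weq}) with the heat equation on the half-line shows that $u(t,x) \leq Cxe^xt^{-3/2}$. We use the first fact for large $x$ and the second for bounded $x$ to find $t_2$ with $u(t_2,\cdot) \leq B_1(t_1,\cdot)$. Then $u(t+t_2,x) \leq B_1(t+t_1,x)$ for all $t \geq 0$.

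A fixed shift of time changes $T$ by $o(1)$. Hence Proposition \ref{barrier} and (\ref{Lip}) give
$$\limsup_{t \to \infty} \, \sup_{x>0}\bigg|\log\frac{u(t,x)}{\Pi(T+3/4,x)}\bigg| \leq C\delta,$$
where $C$ does not depend on $\delta$. This proves (\ref{unif}). For fixed $x$, we have $\Pi(L,x) \sim Axe^{x-L}$ as $L \to \infty$, which gives the stated limit.

Now suppose $\E[\xi\log_+^3\xi] = \infty$. Let $\xi_K$ equal $\xi$ on $\{\xi \leq K\}$. On $\{\xi > K\}$, let $\xi_K$ take at most two consecutive integer values, with conditional mean $\E[\xi \,|\, \xi > K]$. Then $\xi_K$ is bounded and has the same mean as $\xi$. We mark the objects associated with $\xi_K$ by a subscript $K$. For $s \in [0,1]$, the piecewise linear interpolation of $n \mapsto s^n$ is convex, so Jensen's inequality gives $F_K \geq F$ on $[0,1]$. Thus $u \leq u_K$ by comparison, and the first part of the theorem yields
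$$\limsup_{t \to \infty}e^Tu(t,x) \leq A_Kxe^x.$$
It suffices to show that $A_K \to 0$. Suppose instead that $A_K \geq a$ for infinitely many $K$, where $0 < a < 1$. Since $|F_K - F| \leq \beta\P(\xi > K)$ on $[0,1]$, we have $q_K \to q$ pointwise there. Applying (\ref{Abound}) to $\xi_K$ and using Fatou's Lemma gives $a\int_1^{\infty}r^2q(ae^{-r}) \, dr \leq 1$. This contradicts part 2 of Lemma \ref{qlem}.
\end{proof}

For Theorem \ref{expansion} we need a spectral gap. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,\infty)$, and let $e_L(x) = \sqrt{2/L}\,\sin(\pi x/L){\bf 1}_{\{x<L\}}$.

\begin{Lemma}\label{gap}
Fix $b > 0$. For sufficiently large $L$, every $d \in H^1_0(0,\infty)$ with $|\langle d,e_L\rangle| \leq \|d\|/2$ satisfies
$$\int_0^{\infty}d'(x)^2 \, dx + b\int_L^{\infty}d(x)^2 \, dx \geq \frac{2\pi^2}{L^2}\|d\|^2.$$
\end{Lemma}

\begin{proof}
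Suppose there are counterexamples $d_n$ with $\|d_n\| = 1$ and $L_n \to \infty$. The functions $f_n(X) = \sqrt{L_n}\,d_n(L_nX)$ have norm one and satisfy $\|f_n'\|^2 + bL_n^2\int_1^{\infty}f_n^2 \leq 2\pi^2$. A subsequence converges, weakly in $H^1$ and locally uniformly, to a function $f$ that vanishes at $0$ and on $[1,\infty)$. We have $\|f\| = 1$, $|\langle f,e_1\rangle| \leq 1/2$, and $\|f'\|^2 \leq 2\pi^2$. But the sine series of $f$ gives $\|f'\|^2 \geq \frac14\pi^2 + \frac34 \cdot 4\pi^2$, a contradiction.
\end{proof}

The next result shows that $u$ follows the approximate solution after a shift of time. Its proof uses the familiar device of projecting onto a curve of approximate solutions, as in \cite{cp}.

\begin{Prop}\label{track}
Suppose $\E[\xi\log_+^p\xi] < \infty$ for all $p$. There is $t_0 \in \R$ such that, with $L(t) = \ell(t+t_0)$, for every $N$ with $M = (N+1)/2 \geq 10$,
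$$\sup_{x>0}\bigg|\frac{u(t,x)}{U(L(t),x)} - 1\bigg| = O(L(t)^{7-M}).$$
\end{Prop}

\begin{proof}
Fix $N$. Throughout the proof $t$ is large. Let $\omega_L(x) = e^{-x}U(L,x)$ and $\nu(L) = L^{3/2}e^{-L}$. Recall that $\Psi(r) = Ar + O(1)$ for $r \geq 0$ and $\Psi(r) \leq e^r$ for $r \leq 0$. So the first two estimates in (\ref{three}) give
\begin{equation}\label{L2}
\Big\|\omega_L - \frac{A\nu(L)}{\pi\sqrt{2}}e_L\Big\| + \|\partial_L\omega_L + \omega_L\| = O(\nu(L)/L).
\end{equation}
In particular $\partial_L\log\|\omega_L\| \to -1$, and for large $L$,
\begin{equation}\label{sep}
\|\omega_L - \omega_{\tilde L}\| \asymp \nu(L)|L - \tilde L| \qquad \mbox{when } |L - \tilde L| \leq 3.
\end{equation}
For any constant $a$, it follows from (\ref{weq}) that $d(t) = w(t) - \omega_{\ell(t+a)}$ vanishes at $x = 0$ and solves
\begin{equation}\label{deq}
d_t = d_{xx} - Qd - \cR, \qquad Q = \frac{uq(u) - Uq(U)}{u-U}, \qquad \cR = e^{-x}\cN U.
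\end{equation}
Here $U$ is evaluated at $L = \ell(t+a)$, and $Q$ is defined by continuity where $u = U$. The function $Q$ is bounded, and $Q \geq q(U) \geq 0$ because $q$ is increasing. In particular $Q \geq q(\phi(0)/2) > 0$ for $x \geq L$. By (\ref{three}), $|\cR| \leq CL^{-M}\omega_L$. Therefore
\begin{equation}\label{energy}
\frac12\,\partial_t\|d\|^2 \leq -\int_0^{\infty}(d_x^2 + Qd^2) \, dx + CL^{-M}\nu(L)\|d\|.
\end{equation}

We first bound the distance from $w(t)$ to the curve $(\omega_L)$. Write $\ell = \ell(t)$, and define the continuous function
$$\Delta(t) = \min\big\{\|w(t) - \omega_{\ell(s)}\| : |\ell(s) - \ell(t)| \leq 1\big\}.$$
Let $s(t)$ be a minimizer. Since $\ell = T + 3/4 + o(1)$, Theorem \ref{leading}, (\ref{Lip}), and (\ref{three}) give $\|w(t) - \omega_{\ell}\| = o(\nu(\ell))$. By (\ref{sep}), the minimizer is not an endpoint. So $w(t) - \omega_L$ is orthogonal to $\partial_L\omega_L$ at $L = \ell(s(t))$, and by (\ref{L2}) it satisfies the hypothesis of Lemma \ref{gap}. Moreover, for small $h > 0$, the time $s(t) + h$ is admissible in the definition of $\Delta(t+h)$. We apply (\ref{energy}) with $a = s(t) - t$. Writing $\partial^+$ for the upper right derivative, we get
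$$\partial^+\Delta(t) \leq -(2 + o(1))\frac{\pi^2}{\ell^2}\Delta(t) + C\ell^{-M}\nu(\ell) \qquad \mbox{whenever } \Delta(t) > 0.$$
The logarithmic derivative of $\nu(\ell(t))$ is $-(1 + o(1))\pi^2/\ell^2$. Hence $Y = \Delta/\nu(\ell)$ satisfies
$$\partial^+Y \leq -\frac{\pi^2}{2\ell^2}Y + C\ell^{-M} \qquad \mbox{whenever } Y > 0.$$
The function $Z = K\ell^{2-M}$ has $Z'/Z = O(\ell^{-3})$. So for large $K$, we have $Y \leq Z$ at a fixed large time, and $\partial^+(Y - Z) < 0$ at any later time at which $Y = Z$. Thus $Y$ never exceeds $Z$, which means
\begin{equation}\label{Delta}
\Delta(t) \leq C\ell^{2-M}\nu(\ell).
\end{equation}

Next we show that $s(t) - t$ converges. For $0 \leq h \leq 1$, (\ref{energy}) and (\ref{Delta}) give $\|w(t+h) - \omega_{\ell(s(t)+h)}\| \leq C\ell^{2-M}\nu(\ell)$. Combining this with (\ref{Delta}) at time $t+h$ and (\ref{sep}), we get $|\ell(s(t+h)) - \ell(s(t)+h)| \leq C\ell^{2-M}$. Since $\ell' \asymp \ell^{-2}$,
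$$|s(t+h) - s(t) - h| \leq C\ell^{4-M}.$$
Because $\ell \asymp t^{1/3}$ and $M > 7$, summing over unit time intervals shows that $s(t) = t + t_0 + O(\ell^{7-M})$ for some $t_0 \in \R$. From now on, let $L = L(t) = \ell(t+t_0)$ and $d(t) = w(t) - \omega_{L(t)}$. By (\ref{sep}) and (\ref{Delta}),
$$\|d(t)\| \leq CL^{5-M}\nu(L) \leq CL^{7-M}e^{-L}.$$

We now make this estimate pointwise. Let $(\mathcal{P}_h)$ be the Dirichlet heat semigroup on $(0,\infty)$. Since $Q \geq 0$, (\ref{deq}) implies
$$|d(t)| \leq \mathcal{P}_1|d(t-1)| + \int_0^1\mathcal{P}_h|\cR(t-h)| \, dh.$$
The explicit kernel gives $|\mathcal{P}_1f(x)| \leq C\min\{x,1\}\|f\|$ and $\mathcal{P}_h1(x) \leq \min\{x/\sqrt{h},1\}$. Also $|\cR| \leq CL^{1-M}e^{-L}$. Hence $|d(t,x)| \leq C\min\{x,1\}L^{7-M}e^{-L}$. For $0 < x \leq L$, we have $\omega_L(x) \geq ce^{-L}(1+r)x/L \geq ce^{-L}\min\{x,1\}$. Therefore
\begin{equation}\label{left}
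|u/U - 1| \leq CL^{7-M} \qquad \mbox{for } 0 < x \leq L.
\end{equation}

To treat $x \geq L$, let $\eta(t) = (L(t_3)/L(t))^{M-7} \leq 1$ for $t \geq t_3$, where $t_3$ is large. In this region $U$ stays in a compact subset of $(0,\infty)$, so
$$\pm\frac{\cN(e^{\pm\eta}U)}{e^{\pm\eta}U} = \eta' \pm \frac{\cN U}{U} + |q(e^{\pm\eta}U) - q(U)| \geq -CL^{-3}\eta - CL^{-M} + c\eta \geq 0.$$
For large $t_3$, the inequalities $e^{-\eta}U \leq u \leq e^{\eta}U$ hold at time $t_3$ by Theorem \ref{leading}, and they hold on the curve $x = L(t)$ by (\ref{left}). By comparison they hold for all $t \geq t_3$ and $x \geq L(t)$. This proves the stated bound.

It remains to check that $t_0$ does not depend on $N$. Suppose two values of $N$ lead to $t_0$ and $t_0'$. At $x = 1$, the two functions $U(L,1)$ have ratio $1 + O(L^{-3})$, and each, with its own shift, approximates $u(t,1)$ with relative error $O(\ell^{-3})$. By the second estimate in (\ref{three}), $\ell(t+t_0) - \ell(t+t_0') = O(\ell^{-3})$. Since $\ell' \asymp \ell^{-2}$, we must have $t_0 = t_0'$.
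\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Take $L(t)$ from Proposition \ref{track}, and take $\phi_n$ and $W_j$ from Section \ref{formalsec}. Lemma \ref{elllem} gives (\ref{Lexp}). Given $N$, apply Propositions \ref{approx} and \ref{track} with $2N+19$ in place of $N$. Up to a factor $1 + O(L^{-N-1})$, they show that $u$ equals $\Uout$ when $r \geq \sqrt{L}$ and equals $\Uin$ when $r \leq \sqrt{L}$. Now discard the terms with index greater than $N$. Because $|W_j| \leq CW_0$, this changes $\Uout$ by a factor $1 + O(L^{-N-1})$. By (\ref{phin}), it changes $\Uin$ by a factor $1 + O(L^{-(N+1)/2})$. This proves (\ref{outerthm}) and (\ref{innerthm}).

Finally, fix $x$ and take $N = 2$ in (\ref{outerthm}). Using the formula for $W_1$ in Lemma \ref{coeff},
$$u(t,x) = Axe^{x-L}\Big(1 + \frac{\pi^2}{4L} + \frac{W_2'(0)/A - \pi^2x^2/6}{L^2} + O(L^{-3})\Big).$$
By Lemma \ref{elllem},
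$$L = T + \frac34 - \Big(\frac{\pi^2}{12} - \frac{5}{16}\Big)\frac1T - \frac{D\log T - p_2(0)}{T^2} + O\Big(\frac{\log T}{T^3}\Big).$$
Combining these two displays and replacing $x$ by $\sqrt{2}x$ gives (\ref{fixedx}). The positivity of $D$ was proved in Lemma \ref{coeff}.
\end{proof}

\end{document}
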